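\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}
\usepackage[bottom=3cm, top=3cm, left=3.5cm, right=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathsf d}
\newcommand{\X}{{\rm X}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\spt}{spt}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\optgeo}{\mathrm{OptGeo}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\cd}{{\sf CD}}
\newcommand{\sbm}{{\sf SBM}}
\newcommand{\bm}{{\sf BM}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
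\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title[Strong Brunn--Minkowski and $\cd$: a short proof]{A short proof that the strong Brunn--Minkowski inequality is equivalent to the $\cd$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnabosco, Portinale and Rossi proved that an essentially non-branching metric measure space satisfies $\cd(K,N)$ if and only if it supports the strong Brunn--Minkowski inequality $\sbm(K,N)$. We give a short proof of their theorem. We read $\sbm(K,N)$ as an upper bound on the density of a Wasserstein interpolant. This bound is stable under weak convergence, and it localizes to the pointwise form of $\cd(K,N)$. No approximation of the entropy is needed, and only classical results of measure theory and optimal transport are assumed.
\end{abstract}

\maketitle

\section{Introduction}

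The curvature dimension condition $\cd(K,N)$ of Sturm \cite{Stu06a,Stu06b} and Lott--Villani \cite{LV09} expresses a lower Ricci bound and an upper dimension bound through the behaviour of the R\'enyi entropy along optimal transports. One of its first consequences is the Brunn--Minkowski inequality $\bm(K,N)$, a lower bound for the measure of the set of $t$-midpoints of two sets $A$ and $B$ \cite[Proposition 2.1]{Stu06b}. Magnabosco, Portinale and Rossi showed that the converse holds on weighted Riemannian manifolds \cite{MPRa}. For non-smooth spaces they introduced the \emph{strong Brunn--Minkowski inequality} $\sbm(K,N)$, which asks for the same lower bound on the support of a Wasserstein interpolant between the uniform measures on $A$ and $B$, and they obtained the following result.

\begin{thm}[{\cite[Theorem 1.1]{MPRb}}]\label{thm:main}
Let $K\in\R$ and $N>1$. An essentially non-branching metric measure space $(\X,\di,\m)$ supports $\sbm(K,N)$ if and only if it is a $\cd(K,N)$ space.
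\end{thm}

The proof in \cite{MPRb} carries an entropy inequality through four limits. The first uses finer and finer partitions to build approximate midpoints between step measures joined by a continuous optimal map. The second removes the continuity by Lusin's theorem. The third passes from step measures to bounded densities, and needs a semicontinuity theorem for each side of the $\cd$ inequality. The fourth reaches general marginals. The only later treatment in comparable generality that we know of is the Lorentzian version of Farooqui \cite{Far26}, which adapts the arguments of \cite{MPRb} and is also based on step measures.

We work with upper bounds on densities instead. For $K=0$, the bound for a Wasserstein geodesic $\mu_t=\rho_t\m$ is
\begin{equation}\label{eq:intro}
\|\rho_t\|_\infty^{-1/N}\ge(1-t)\|\rho_0\|_\infty^{-1/N}+t\|\rho_1\|_\infty^{-1/N},
\end{equation}
and the proof consists of three observations.
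\begin{enumerate}
\item[(i)] In a transport between uniform measures, the geodesics that lie in a set $E$ at time $t$ again form a transport between uniform measures. For this smaller transport, $\sbm$ bounds $\m(E)$ from below by a multiple of $\mu_t(E)$. This is \eqref{eq:intro} for uniform marginals.
\item[(ii)] A probability measure with density at most $1/a$ is a weak limit of uniform measures on sets of measure $a$. Hence \eqref{eq:intro} holds for all bounded densities with compact support.
\item[(iii)] Restricting an arbitrary transport to countably many sets of geodesics turns \eqref{eq:intro} into a pointwise inequality, whose integral is the $\cd$ inequality.
\end{enumerate}
The approximation in (ii) does not preserve the entropy of the marginals. It does preserve the bound on their densities, and (iii) needs nothing else. The entropy enters only in the final integration.

Several ingredients come from earlier work. The fact that pieces of a transport between uniform measures have uniform marginals is used in \cite[Theorem 4.3]{MPRb}. Obtaining density bounds from the spreading of mass, and passing them to weak limits, are ideas from the work of Rajala \cite{Raj12} on $\cd$ spaces; see also \cite{CM17}. The approximation in (ii) is the classical weak density of characteristic functions. The pointwise form of $\cd(K,N)$ and its derivation by localization go back to \cite[Proposition 4.2]{Stu06b}. Finally, like \cite{MPRb}, we use Kell's theorem on optimal maps \cite{Kel17}. In \cite{MPRb} it is quoted; we also include a direct proof of the case we need.

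\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the facts on optimal transport. Section \ref{sec:cd} recalls the two conditions, proves the easy implication and reduces the problem to the support of $\m$. Section \ref{sec:proof} carries out (i)--(iii). Section \ref{sec:final} contains the proof of Kell's theorem, which can be skipped by a reader willing to quote it, and a remark on $\bm(K,N)$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,\di)$ is a complete and separable metric space and $\m$ is a nonzero Borel measure, finite on bounded sets. We write $\Prob^{ac}(\X,\m)$ for the absolutely continuous probability measures with finite second moment, $\m_A:=\m|_A/\m(A)$, and $\mathsf B_r(x)$ for open balls. The space of constant speed minimizing geodesics $\gamma\colon[0,1]\to\X$ is denoted by $\Geo(\X)$, and $e_t(\gamma):=\gamma_t$.

A point $z$ is a \emph{$t$-midpoint} of $(x,y)$ if $\di(x,z)=t\,\di(x,y)$ and $\di(z,y)=(1-t)\,\di(x,y)$. For $\Gamma\subset\X\times\X$, let $M_t(\Gamma)$ be the set of $t$-midpoints of pairs in $\Gamma$, and let
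\[
\hat\Gamma:=\{\gamma\in\Geo(\X):(\gamma_0,\gamma_1)\in\Gamma\}.
\]
If $\X$ is geodesic, then $M_t(\Gamma)=e_t(\hat\Gamma)$. If $\Gamma$ is compact, then $M_t(\Gamma)$ is closed and bounded; if in addition $\X$ is proper, then $\hat\Gamma$ is compact.

We denote by $\opt(\mu_0,\mu_1)$ the set of optimal plans for the cost $\di^2$, and by $\optgeo(\mu_0,\mu_1)$ the set of \emph{optimal geodesic plans}, that is, of probability measures $\eta$ on $\Geo(\X)$ with $(e_0,e_1)_\#\eta\in\opt(\mu_0,\mu_1)$. Marginals are always understood to have finite second moment. A set $\Gamma$ is \emph{cyclically monotone} if $\sum_i\di(x_i,y_i)^2\le\sum_i\di(x_i,y_{i+1})^2$ for all finite, cyclically indexed families $(x_i,y_i)\in\Gamma$. This property passes to the closure. We use the following standard facts, see \cite[Chapters 5 and 7]{Vil09}.
\begin{itemize}
\item A plan is optimal if and only if its support is cyclically monotone. In particular, normalized restrictions of optimal plans are optimal.
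\item On a compact space, weak limits of optimal plans are optimal.
\item In a proper geodesic space, every optimal plan lifts to an optimal geodesic plan.
\end{itemize}
Moreover, if $\Gamma$ is cyclically monotone, then so is $(e_r,e_s)(\hat\Gamma)$ for all $r,s\in[0,1]$. Indeed, by symmetry let $r\le s$. For $\gamma^i\in\hat\Gamma$ and $L^2:=\sum_i\di(\gamma^i_0,\gamma^i_1)^2$, Minkowski's inequality gives
\[
L\le\Big(\sum_i\di(\gamma^i_0,\gamma^{i+1}_1)^2\Big)^{1/2}\le rL+\Big(\sum_i\di(\gamma^i_r,\gamma^{i+1}_s)^2\Big)^{1/2}+(1-s)L .
\]

\begin{defn}
A set of geodesics is \emph{non-branching} if any two of its elements that agree on some interval $[0,t]$, $t>0$, coincide. The space $(\X,\di,\m)$ is \emph{essentially non-branching} if each optimal geodesic plan with marginals in $\Prob^{ac}(\X,\m)$ is concentrated on such a set.
\end{defn}

\begin{defn}
We call $\m$ \emph{non-degenerate} if for every $D>0$ there is $c_D\colon(0,1)\to(0,\infty)$, with $c_D(t)\to1$ as $t\to0$, such that
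\begin{equation}\label{eq:nd}
\m\big(M_t(A\times\{y\})\big)\ge c_D(t)\,\m(A)
\end{equation}
for all $t\in(0,1)$, $y\in\X$ and compact $A\subset\mathsf B_D(y)$.
\end{defn}

This is a special case of the qualitative non-degeneracy of \cite{CH15,Kel17}. The next statement is the corresponding case of \cite[Theorem 5.8]{Kel17}, phrased for sets rather than plans. We prove it in Section \ref{sec:kell}.

\begin{prop}[Kell]\label{prop:kell}
Let $(\X,\di,\m)$ be proper, geodesic and essentially non-branching, with $\m$ non-degenerate. If $\Gamma$ is cyclically monotone, then for $\m$-a.e.\ $x$ there is at most one $y$ with $(x,y)\in\Gamma$.
\end{prop}

Taking $\Gamma=\{(x,x),(x,y)\}$, we see that under these assumptions $\m$ has no atoms, unless $\X$ is a single point.

\begin{cor}\label{cor:unique}
Under the same assumptions, let $\mu_0,\mu_1\in\Prob^{ac}(\X,\m)$. Then $\optgeo(\mu_0,\mu_1)$ has exactly one element $\eta$, and hence $\opt(\mu_0,\mu_1)$ has exactly one element $\pi$. Let $\Gamma:=\spt\pi$, and let $t\in[0,1]$ be such that $\mu_t:=(e_t)_\#\eta\ll\m$. Then there is a Borel set $H_t\subset\hat\Gamma$ with $\eta(H_t)=1$ such that, for every compact $G\subset H_t$,
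\begin{equation}\label{eq:inj}
\hat\Gamma\cap e_t^{-1}(e_t(G))=G\qquad\text{and}\qquad (e_t)_\#(\eta|_G)=\mu_t|_{e_t(G)}.
\end{equation}
\end{cor}

\begin{proof}
Take any $\eta\in\optgeo(\mu_0,\mu_1)$ and put $\pi:=(e_0,e_1)_\#\eta$. Apply Proposition \ref{prop:kell} to $(e_t,e_r)(\hat\Gamma)$ for each rational $r\in[0,1]$. We get an $\m$-null Borel set $E$ such that each $z\notin E$ equals $\gamma_t$ for at most one $\gamma\in\hat\Gamma$. The set $H_t:=\hat\Gamma\setminus e_t^{-1}(E)$ satisfies the first identity in \eqref{eq:inj}, which implies the second.

Given $\eta^1,\eta^2\in\optgeo(\mu_0,\mu_1)$, apply this to their average with $t=0$. Both plans are concentrated on $H_0$, and both give mass $\mu_0(e_0(G))$ to each compact $G\subset H_0$. Hence they coincide.
\end{proof}

\section{The \texorpdfstring{$\cd$}{CD} condition and the strong Brunn--Minkowski inequality}\label{sec:cd}

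Let $K\in\R$, $N>1$ and $\kappa:=\sqrt{|K|/(N-1)}$. Let $\mathsf s(\theta)$ be $\sin(\kappa\theta)$, $\theta$ or $\sinh(\kappa\theta)$, according as $K>0$, $K=0$ or $K<0$. The distortion coefficients are
\[
\tau^{(t)}_{K,N}(\theta):=t^{\frac1N}\Big(\frac{\mathsf s(t\theta)}{\mathsf s(\theta)}\Big)^{1-\frac1N}\qquad\text{if }K\theta^2<(N-1)\pi^2,
\]
and $+\infty$ otherwise. The values at $\theta=0$, and at $\theta=\infty$ when $K<0$, are defined as limits. For $t\in(0,1)$, the function $\tau^{(t)}_{K,N}\colon[0,\infty)\to(0,\infty]$ is continuous. It is nondecreasing if $K\ge0$ and nonincreasing if $K<0$. Accordingly, $\Theta(A,B)$ denotes the infimum of $\di$ on $A\times B$ if $K\ge0$, and the supremum if $K<0$.

\begin{defn}[$\cd(K,N)$ condition]
The space $(\X,\di,\m)$ satisfies $\cd(K,N)$ if any $\mu_0,\mu_1\in\Prob^{ac}(\X,\m)$ admit $\eta\in\optgeo(\mu_0,\mu_1)$ such that, for all $t\in[0,1]$ and $N'\ge N$, we have $(e_t)_\#\eta=\rho_t\m$ and
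\begin{equation}\label{eq:cd}
\int\rho_t^{1-\frac1{N'}}\de\m\ge\int\Big[\tau^{(1-t)}_{K,N'}(\ell_\gamma)\,\rho_0(\gamma_0)^{-\frac1{N'}}+\tau^{(t)}_{K,N'}(\ell_\gamma)\,\rho_1(\gamma_1)^{-\frac1{N'}}\Big]\de\eta(\gamma),
\end{equation}
where $\ell_\gamma:=\di(\gamma_0,\gamma_1)$.
\end{defn}

\begin{notation}
Leaving $K$, $N'$ and $t$ implicit, for $a,b>0$ we put
\[
\V_\theta(a,b):=\Big(\tau^{(1-t)}_{K,N'}(\theta)\,a^{\frac1{N'}}+\tau^{(t)}_{K,N'}(\theta)\,b^{\frac1{N'}}\Big)^{N'}.
\]
Note that $\V_\theta(\lambda a,\lambda b)=\lambda\V_\theta(a,b)$ for $\lambda>0$, and that $\V_{\Theta(A,B)}(a,b)$ does not decrease when $A$ and $B$ are replaced by subsets.
\end{notation}

\begin{defn}[Strong Brunn--Minkowski inequality \cite{MPRb}]
The space $(\X,\di,\m)$ supports $\sbm(K,N)$ if any Borel sets $A,B\subset\spt\m$ of finite positive measure admit $\eta\in\optgeo(\m_A,\m_B)$ such that, for all $t\in[0,1]$ and $N'\ge N$,
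\begin{equation}\label{eq:sbm}
\m\big(\spt (e_t)_\#\eta\big)\ge\V_{\Theta(A,B)}\big(\m(A),\m(B)\big).
\end{equation}
\end{defn}

As always, $\m_A$ and $\m_B$ are understood to have finite second moment. To deduce $\cd(K,N)$ we will only use compact sets. The other implication is Sturm's argument, cf.\ \cite[Proposition 3.10]{MPRb}.

\begin{prop}\label{prop:easy}
Every $\cd(K,N)$ space supports $\sbm(K,N)$.
\end{prop}

\begin{proof}
Apply \eqref{eq:cd} to $\m_A$ and $\m_B$. By H\"older's inequality, the left-hand side is at most $\m(\spt(e_t)_\#\eta)^{1/N'}$. By the monotonicity of the coefficients, the right-hand side is at least $\V_{\Theta(A,B)}(\m(A),\m(B))^{1/N'}$.
\end{proof}

\begin{rmk}\label{rmk:sbm}
Assume $\sbm(K,N)$ and put $S:=\spt\m$. Let $A,B\subset S$ be compact sets of positive measure. Suppose that every plan in $\opt(\m_A,\m_B)$ is concentrated on a given compact set $\Lambda\subset S\times S$. Then the closed set $M_t(\Lambda)$ contains the support in \eqref{eq:sbm}, so
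\begin{equation}\label{eq:sbm2}
\m\big(M_t(\Lambda)\big)\ge\V_{\Theta(A,B)}\big(\m(A),\m(B)\big).
\end{equation}
The left-hand side is the same whether midpoints are taken in $\X$ or in $S$. Thus it does not matter whether the geodesics provided by $\sbm(K,N)$ stay in $S$.
\end{rmk}

The following lemma is the usual Bishop--Gromov argument, cf.\ \cite[Theorem 2.3]{Stu06b} and \cite[Section 3]{MPRb}.

\begin{lem}\label{lem:support}
If $(\X,\di,\m)$ supports $\sbm(K,N)$, then $(S,\di)$ is proper and geodesic, and $\m$ is non-degenerate on it.
\end{lem}

\begin{proof}
Put $c_D(t):=\min_{\theta\in[0,D]}\tau^{(1-t)}_{K,N}(\theta)^N$, which is positive and tends to $1$ as $t\to0$. Write $C_\eps(y)$ for closed balls in $S$. Let $y\in S$, and let $A\subset S\cap\mathsf B_D(y)$ be compact with $\m(A)>0$. For small $\eps$, the support in \eqref{eq:sbm} for the sets $A$ and $C_\eps(y)$ has measure at least $c_D(t)\m(A)$, and it lies within distance $(1-t)D+\eps$ of $y$.

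Fix one such $A$. Choosing $D$ large and then $t$ close to $1$, we find that for each $r>0$ the function $y\mapsto\m(\mathsf B_r(y))$ is bounded away from zero on bounded subsets of $S$. As $\m$ is finite on bounded sets, these subsets are totally bounded. So $S$ is proper.

Now \eqref{eq:sbm2} applies to $\Lambda=A\times C_\eps(y)$. The sets $M_t(A\times C_\eps(y))$ decrease to $M_t(A\times\{y\})$ as $\eps\downarrow0$, which gives \eqref{eq:nd}. In particular, for $x,y\in S$ the nested compact sets $S\cap M_{1/2}(C_\eps(x)\times\{y\})$ are nonempty. A point in their intersection is a midpoint of $(x,y)$. Since $S$ is complete, it is geodesic.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In view of Proposition \ref{prop:easy}, Theorem \ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:pointwise}
Let $(\X,\di,\m)$ be essentially non-branching and support $\sbm(K,N)$. Then any $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ in $\Prob^{ac}(\X,\m)$ admit $\eta\in\optgeo(\mu_0,\mu_1)$ such that, for all $t\in(0,1)$ and $N'\ge N$, we have $(e_t)_\#\eta=\rho_t\m$ and
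\begin{equation}\label{eq:pointwise}
\rho_t(\gamma_t)^{-\frac1{N'}}\ge\tau^{(1-t)}_{K,N'}(\ell_\gamma)\,\rho_0(\gamma_0)^{-\frac1{N'}}+\tau^{(t)}_{K,N'}(\ell_\gamma)\,\rho_1(\gamma_1)^{-\frac1{N'}}
\end{equation}
for $\eta$-a.e.\ $\gamma$. In particular, $(\X,\di,\m)$ satisfies $\cd(K,N)$.
\end{thm}

For the rest of this section we make the assumptions of the theorem, fix $t\in(0,1)$ and $N'\ge N$, and take all sets and geodesics in $S$. An optimal geodesic plan in $S$ is also one in $\X$, so $S$ is essentially non-branching. By Lemma \ref{lem:support}, Corollary \ref{cor:unique} applies to $S$. The theorem is trivial if $S$ is a point, so we may assume that $\m$ has no atoms.

\begin{prop}[Density bound]\label{prop:bound}
Let $U_0,U_1$ be compact and $a_0,a_1>0$. Let $\eta$ be a positive multiple of an optimal geodesic plan, with $a_i\,(e_i)_\#\eta\le\m|_{U_i}$ for $i=0,1$. Then
\[
\V_{\Theta(U_0,U_1)}(a_0,a_1)\;(e_t)_\#\eta\le\m .
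\]
\end{prop}

\begin{proof}
By homogeneity, we may assume that $\eta$ is a probability measure. Put $\mu_s:=(e_s)_\#\eta$ and $\V:=\V_{\Theta(U_0,U_1)}(a_0,a_1)$.

\emph{Step 1: uniform marginals.} Suppose that $\mu_i=\m_{A_i}$, with $A_i\subset U_i$ and $\m(A_i)=a_i$. Let $E$ be a Borel set with $\mu_t(E)>0$. With $H_0,H_1$ as in Corollary \ref{cor:unique}, take a compact set
\[
G\subset\{\gamma\in H_0\cap H_1:\ \gamma_0\in A_0,\ \gamma_1\in A_1,\ \gamma_t\in E\}
\]
with $\lambda:=\eta(G)>0$. Put $B_i:=e_i(G)$ and $\Lambda:=(e_0,e_1)(G)$.

By \eqref{eq:inj}, we have $(e_i)_\#(\eta|_G)=a_i^{-1}\m|_{B_i}$. Hence $\m(B_i)=\lambda a_i$, and $\lambda^{-1}\eta|_G$ belongs to $\optgeo(\m_{B_0},\m_{B_1})$. The unique optimal plan between $\m_{B_0}$ and $\m_{B_1}$ is therefore concentrated on $\Lambda$. The first identity in \eqref{eq:inj}, at time $0$, gives $\hat\Lambda=G$, so $M_t(\Lambda)=e_t(G)\subset E$. By \eqref{eq:sbm2},
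\begin{equation}\label{eq:key}
\m(E)\ge\m\big(M_t(\Lambda)\big)\ge\V_{\Theta(B_0,B_1)}(\lambda a_0,\lambda a_1)\ge\lambda\V .
\end{equation}
By inner regularity, $\lambda$ can be taken arbitrarily close to $\mu_t(E)$. Thus $\V\mu_t\le\m$, and in particular $\V<\infty$.

\emph{Step 2: general marginals.} Partition $U_i$ into finitely many Borel sets $P$ of diameter at most $1/n$. Since $a_i\mu_i(P)\le\m(P)$ and $\m$ has no atoms, each $P$ has a Borel subset of measure exactly $a_i\mu_i(P)$. Let $A_i^n$ be the union of these subsets. Then $\m(A_i^n)=a_i$ and $\m_{A_i^n}(P)=\mu_i(P)$ for every $P$, so $\m_{A_i^n}\rightharpoonup\mu_i$.

Let $\eta_n\in\optgeo(\m_{A_0^n},\m_{A_1^n})$. By Step 1, $\V\,(e_t)_\#\eta_n\le\m$. All the $\eta_n$ live on the compact set of geodesics from $U_0$ to $U_1$. A subsequence thus converges weakly to an element of $\optgeo(\mu_0,\mu_1)$, which is $\eta$ by uniqueness. Testing against nonnegative continuous functions with compact support, we get $\V\mu_t\le\m$.
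\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Let $\eta$ be the unique optimal geodesic plan in $S$ from $\mu_0$ to $\mu_1$; it depends neither on $t$ nor on $N'$. All densities are taken to be finite Borel functions. Consider the countably many quadruples $q=(U_0,U_1,a_0,a_1)$, where the $a_i$ are positive rationals and the $U_i$ are closed balls with rational radii and centres in a fixed countable dense set. Put
\[
G_q:=\{\gamma:\ \gamma_i\in U_i\text{ and }a_i\rho_i(\gamma_i)\le1\text{ for }i=0,1\},\qquad \V_q:=\V_{\Theta(U_0,U_1)}(a_0,a_1).
\]
Then $a_i\,(e_i)_\#(\eta|_{G_q})\le\m|_{U_i}$. Whenever $\eta(G_q)>0$, Proposition \ref{prop:bound} gives
\begin{equation}\label{eq:local}
\V_q\,(e_t)_\#(\eta|_{G_q})\le\m .
\end{equation}
Since $\V_q>0$ and the sets $G_q$ cover $\Geo(S)$, the measure $(e_t)_\#\eta$ has a density $\rho_t$. For compact $G\subset G_q\cap H_t$, \eqref{eq:inj} and \eqref{eq:local} show that $\V_q\,\rho_t\le1$ $\m$-a.e.\ on $e_t(G)$. By inner regularity and countability, $\eta$-a.e.\ $\gamma$ therefore satisfies
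\[
\V_q\,\rho_t(\gamma_t)\le1\qquad\text{for all $q$ such that }\gamma\in G_q .
\]
Also, $\rho_s(\gamma_s)>0$ for $s=0,t,1$ and $\eta$-a.e.\ $\gamma$. For such a $\gamma$, let $U_i$ shrink to $\gamma_i$ and let $a_i\uparrow1/\rho_i(\gamma_i)$. Then $\Theta(U_0,U_1)\to\ell_\gamma$, and we obtain \eqref{eq:pointwise}.

Integrating \eqref{eq:pointwise} with respect to $\eta$ gives \eqref{eq:cd} for $t\in(0,1)$. As the left-hand side of \eqref{eq:pointwise} is finite, we also have $K\ell_\gamma^2<(N'-1)\pi^2$ for $\eta$-a.e.\ $\gamma$. Hence \eqref{eq:cd} is an identity at times $0$ and $1$.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{A direct proof of Proposition \ref{prop:kell}}\label{sec:kell}

We follow the scheme used for non-branching spaces by Cavalletti and Huesmann \cite[Proposition 4.3 and Lemma 5.1]{CH15}: approximate the target by finite sets, and then show, as in Gigli's argument \cite{Gig12}, that two transports leaving the same set must overlap. As in \cite{Kel17}, essential non-branching can only be invoked once absolutely continuous interpolants are available. Two devices shorten their construction. An injective potential keeps the discrete transports apart without any non-branching assumption, and Strassen's theorem turns the resulting estimate on sets into a plan.

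We use Strassen's theorem \cite[Theorem 11]{Str65} in the following form. \emph{Let $R\subset\X\times\X$ be closed, and let $\mu,\nu$ be finite measures such that, for all compact $C$,
\[
\mu(C)\le\nu\big(\{z:(x,z)\in R\text{ for some }x\in C\}\big).
\]
Then some measure on $R$ has first marginal $\mu$ and second marginal at most $\nu$.} The usual statement has equal total masses. One reduces to it by giving the missing mass of $\mu$ to an extra isolated point related to all of $\X$.

Let $(\X,\di,\m)$ be as in Proposition \ref{prop:kell}. For a nonempty compact set $Y$ and $\psi\in C(Y)$, the set
\[
\Gamma_\psi:=\{(x,y)\in\X\times Y:\ y\text{ minimizes }\di(x,\cdot)^2+\psi\text{ on }Y\}
\]
is closed and cyclically monotone. Let $t\in(0,1)$ and recall that $\di(x,y)^2\le\frac1t\di(x,z)^2+\frac1{1-t}\di(z,y)^2$, with equality exactly when $z$ is a $t$-midpoint of $(x,y)$. So, if $z$ is a $t$-midpoint of $(x,y)\in\Gamma_\psi$, then for all $y'\in Y$
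\begin{align*}
\tfrac1t\di(x,z)^2+\tfrac1{1-t}\di(z,y)^2+\psi(y)&=\di(x,y)^2+\psi(y)\le\di(x,y')^2+\psi(y')\\
&\le\tfrac1t\di(x,z)^2+\tfrac1{1-t}\di(z,y')^2+\psi(y').
\end{align*}
This chain and its equality case show that:
\begin{enumerate}
\item[(a)] $(z,y)\in\Gamma_{(1-t)\psi}$;
\item[(b)] if also $(z,y')\in\Gamma_{(1-t)\psi}$, then $(x,y')\in\Gamma_\psi$ and $z$ is a $t$-midpoint of $(x,y')$. In particular $\di(x,y')=\di(x,y)$, and so $\psi(y')=\psi(y)$.
\end{enumerate}

\begin{lem}\label{lem:spread}
Let $A\subset\X$ and $B\subset Y$ be nonempty compact sets with $\di<D$ on $A\times B$, and suppose that $\Lambda:=\Gamma_\psi\cap(A\times B)$ projects onto $A$. Then, for each $t\in(0,1)$,
\begin{equation}\label{eq:spread}
\m\big(M_t(\Lambda)\big)\ge c_D(t)\,\m(A),
\end{equation}
and there is a measure $\eta$ on $\hat\Lambda$ with $(e_0)_\#\eta=\m|_A$ and $c_D(t)\,(e_t)_\#\eta\le\m$.
\end{lem}

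\begin{proof}
Minimizing over $B$ instead of $Y$ does not change $\Lambda$, so we assume $B=Y$. Suppose first that $Y$ is finite and $\psi$ is injective. The compact sets $A_y:=\{x:(x,y)\in\Lambda\}$ cover $A$, and by (a) and (b) the sets $M_t(A_y\times\{y\})$ are pairwise disjoint. Summing \eqref{eq:nd} over $y$ gives \eqref{eq:spread}.

In general, take finite $1/n$-nets $Y_n\subset Y$ and injective functions $\psi_n$ on $Y_n$ with $|\psi_n-\psi|\le1/n$. Let $\Lambda_n\subset A\times Y_n$ be the corresponding sets. Limit points of sequences $(x_n,y_n)\in\Lambda_n$ belong to $\Lambda$. By compactness, a point lying in infinitely many of the sets $M_t(\Lambda_n)$ thus lies in $M_t(\Lambda)$. These sets are contained in one bounded set, so $\m(M_t(\Lambda))\ge\limsup_n\m(M_t(\Lambda_n))$, which proves \eqref{eq:spread}.

Inequality \eqref{eq:spread} for all compact subsets of $A$ is the hypothesis of Strassen's theorem for $R=(e_0,e_t)(\hat\Lambda)$, $\mu=\m|_A$ and $\nu=c_D(t)^{-1}\m|_{M_t(\Lambda)}$. The resulting measure on $R$ lifts to $\hat\Lambda$, since $(e_0,e_t)\colon\hat\Lambda\to R$ is a continuous surjection of compact metric spaces.
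\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kell}]
Passing to the closure of $\Gamma$ and exhausting it by compact sets, we may assume that $\Gamma$ is compact and nonempty. Let $Y$ be its second projection. Kantorovich duality \cite[Theorem 5.10]{Vil09}, applied to a plan with support $\Gamma$, gives $\psi\in C(Y)$ with $\Gamma\subset\Gamma_\psi$. Let $Y_1,Y_2\subset Y$ be disjoint compact sets, and let $A$ be the compact set of points that $\Gamma$ pairs both with a point of $Y_1$ and with a point of $Y_2$. By separability, it suffices to show that $\m(A)=0$. Suppose not.

\emph{The two transports overlap.} Put $\Lambda_i:=\Gamma_\psi\cap(A\times Y_i)$ and fix $D$ with $\di<D$ on $A\times Y$. For $t\in(0,1)$, let $\eta$ be given by Lemma \ref{lem:spread} for $\Lambda_1$, and let $Z:=M_t(\Lambda_1)\cap M_t(\Lambda_2)$. Both midpoint sets lie in the closed $tD$-neighbourhood $A^{tD}$ of $A$, so
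\[
c_D(t)\,\eta(\{\gamma_t\notin Z\})\le\m\big(A^{tD}\setminus M_t(\Lambda_2)\big)\le\m(A^{tD})-c_D(t)\,\m(A).
\]
The right-hand side tends to $0$ as $t\to0$, while $\eta$ has mass $\m(A)$. We can therefore fix $t$ with $\eta(\{\gamma_t\in Z\})>0$. Let $\bar\eta$ be the normalized restriction of $\eta$ to this set, and write $(e_t)_\#\bar\eta=f\m$.

\emph{The overlap produces branching.} Choose $s\in(0,1)$ such that $2(1-s)D$ is less than the distance between $Y_1$ and $Y_2$. By (a), the set $\Gamma_{(1-t)\psi}\cap(Z\times Y_i)$ projects onto $Z$. Apply Lemma \ref{lem:spread} to it at time $s$, with a possibly larger distance bound, and multiply the resulting measure by $f\circ e_0$. This gives probability measures $\eta^i$, $i=1,2$, with $(e_0)_\#\eta^i=f\m$ and $(e_s)_\#\eta^i\ll\m$. By the gluing lemma \cite[Chapter 1]{Vil09}, there are random geodesics $\gamma,\alpha^1,\alpha^2$ with laws $\bar\eta,\eta^1,\eta^2$ such that $\gamma_t=\alpha^1_0=\alpha^2_0$ almost surely.

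Let $\beta^i$ follow $\gamma$ on $[0,t]$ and then $\alpha^i$, affinely reparametrized on $[t,1]$. By (b), $\beta^i$ is a geodesic with endpoints in $\Lambda_i$. At time $u:=t+(1-t)s$, the point $\beta^i_u=\alpha^i_s$ is within $(1-s)D$ of $Y_i$, so $\beta^1_u\ne\beta^2_u$. Consider the average of the laws of the two geodesics $[0,1]\ni r\mapsto\beta^i_{ur}$. Its marginals belong to $\Prob^{ac}(\X,\m)$, and it is optimal because $(e_0,e_u)(\hat\Gamma_\psi)$ is cyclically monotone. Any set of full measure for it almost surely contains both geodesics, which are distinct and agree on $[0,t/u]$. This contradicts essential non-branching.
\end{proof}

\subsection{The role of the strong inequality}

The proof of Lemma \ref{lem:support} works equally well under $\bm(K,N)$. The strong inequality is needed only in \eqref{eq:key}, where $\bm(K,N)$ would estimate the larger set $M_t(B_0\times B_1)$, which need not lie in $E$. Our argument therefore does not decide the question, raised in \cite{MPRb}, of whether $\bm(K,N)$ implies $\cd(K,N)$ in essentially non-branching spaces.

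\end{document}
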